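\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Tingley's problem without surjectivity]{Tingley's problem without surjectivity for Schatten classes and non-commutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<\infty$ and let $H$ be a complex Hilbert space of dimension at least two. We show that every isometry, surjective or not, from the unit sphere of $C_p(H)$ into the unit sphere of $C_p(H')$, or of any non-commutative $L_p$-space, extends to a real linear isometry. For $p>1$ the domain may be replaced with $L_p(M)$ for any von Neumann algebra $M\neq\CC$. For $p\leq 1$ this can be done if and only if $M$ has no abelian direct summand. We deduce a positive answer to Tingley's problem for all non-commutative $L_p$-spaces with $0<p<1$. We also construct a non-linear isometry from the Euclidean circle into the unit sphere of $L_p[0,1]$ whenever $p>1$ is not an even integer.
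\end{abstract}

\maketitle

\section{Introduction}

Tingley's problem \cite{Ting} asks whether a surjective isometry $\Delta:S(X)\to S(Y)$ between the unit spheres of two Banach spaces is the restriction of a real linear isometry. For almost forty years it was attacked one class of spaces at a time. Positive answers were found for $\ell_p$- and $L_p$-spaces \cite{Ding03,Tan11,Tan12}, trace class operators \cite{FGPV}, preduals of von Neumann algebras \cite{Mori}, unital C$^*$-algebras \cite{MO}, and two-dimensional spaces \cite{Ban}.\smallskip

F.J. Fern\'andez-Polo, E. Jord\'a and A.M. Peralta treated the Schatten classes in \cite{FJP}. They showed that, for $p\in(1,\infty)\setminus\{2\}$, each surjective isometry from $S(C_p(H))$ onto $S(C_p(H'))$ has a complex linear or conjugate linear extension. J. Huang and Y. Zhu have extended this theorem to $0<p<1$ \cite{HZ1}. They have also solved the problem for the Haagerup spaces $L_p(M)$ with $1<p<\infty$ \cite{HZ2}, answering a question of M. Mori \cite[Problem 6.3]{Mori}. Finally, a recent preprint by OpenAI \cite{OAI} gives a positive solution for all Banach spaces.\smallskip

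These theorems assume that $\Delta$ is onto, and the last one also needs a convex unit ball. Surjectivity cannot simply be omitted. For example, $x\mapsto(x^+,x^-)$ is a non-linear isometry from the sphere of real $\ell_1$ into that of $\ell_1\oplus_1\ell_1$, and $x\mapsto x\oplus 1$ is a non-linear isometry between spheres for the operator norm. Sufficient conditions for extending non-surjective isometries on some commutative spaces can be found in \cite{Wang,Ding07}.\smallskip

The aim of this note is to remove surjectivity from the theorem of \cite{FJP}, for all exponents and all non-commutative $L_p$ targets. \emph{If $0<p<\infty$, $\dim H\geq 2$ and $N$ is a von Neumann algebra, then every isometry from $S(C_p(H))$ into $S(L_p(N))$ extends to a real linear isometry} (Theorem \ref{t Schatten}). For $p\neq2$ the extension is an orthogonal sum of a complex linear map and a conjugate linear map. We also determine which spaces $L_p(M)$ may replace $C_p(H)$ (Theorem \ref{t main}). When $p>1$, every $M\neq\CC$ will do. When $p\leq1$, it is necessary and sufficient that $M$ have no abelian direct summand.

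Two consequences concern the range $p\leq 1$. We obtain a Mazur--Ulam theorem without surjectivity, valid in particular for the trace class (Corollary \ref{c MU}). We also solve Tingley's problem for $L_p(M)$ with $0<p<1$ and $M$ arbitrary (Theorem \ref{t onto}), a case not covered by \cite{HZ1,HZ2,OAI}.

The algebra $M=\CC$ is a true exception whenever $p$ is not an even integer (Propositions \ref{p abelian} and \ref{p circle}). In particular, strict convexity of the target does not force isometric embeddings of spheres to be linear, a possibility raised by J. Cabello S\'anchez in \cite{Cab}. The only case which we leave undecided is $M=\CC$ with $p\in\{4,6,8,\dots\}$.\smallskip

For $p>1$ we follow Huang and Zhu \cite{HZ2}. Their argument needs only small changes unless $M$ is a matrix algebra. There they appeal to the surjective theorem, which we replace with a functional equation on the unitary group $U(2)$ (Lemmas \ref{l U2} and \ref{l OA}).

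Most of the work concerns $p\leq1$, where it is not even clear that $\Delta(-x)=-\Delta(x)$. As in \cite{FJP}, we start from the equality case of the Clarkson--McCarthy inequalities and treat $2\times2$ matrices first. However, minimal partial isometries need no longer be preserved, so Wigner's theorem is not available. We show instead that an isometry maps rectangles with orthogonal sides to parallelograms (Lemma \ref{l rect}), in the spirit of Enflo's use of quadrilaterals in \cite{Enflo}. The sphere of the $2\times2$ matrices contains enough rectangles to force linearity (Theorem \ref{t 2dim}). That proof uses finite differences and no integration, so local convexity is not required.

\section{The results}

Throughout, $M$ and $N$ are non-zero von Neumann algebras and $0<p<\infty$. We write $X=L_p(M)$ and $Y=L_p(N)$ for the Haagerup spaces, and $\|\cdot\|$ for $\|\cdot\|_p$. An \emph{isometry} is any map satisfying $\|\Delta(x)-\Delta(y)\|=\|x-y\|$. \emph{Linear} and \emph{affine} refer to real scalars unless stated otherwise. A map on a sphere is called linear, or affine, if it is the restriction of such a map.

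We use the standard properties of these spaces from \cite{Terp,FK}, including polar decomposition and H\"older's inequality. For a projection $q$ we have $L_p(qMq)=qL_p(M)q$. Direct sums of algebras give $\ell_p$-sums, and semifinite algebras give the usual tracial spaces. In particular $L_p(B(H))=C_p(H)$. We put $C_p^n=C_p(\CC^n)$ and denote the matrix units of $M_n$ by $e_{ij}$. For $p>1$ the space $L_p(M)$ is strictly convex, and for $p\leq 1$ we have $\|a+b\|^p\leq\|a\|^p+\|b\|^p$. If $(q_n)$ is a sequence of mutually orthogonal projections in $M$, then, by \cite[Lemma 2.3]{Junge},
\begin{equation}\label{eq approx}
(1-q_n)x(1-q_n)\longrightarrow x\qquad(x\in X).
\end{equation}

Two elements are \emph{orthogonal}, written $a\perp b$, if $ab^*=a^*b=0$. In this case $\|a+b\|^p=\|a\|^p+\|b\|^p$. The Clarkson--McCarthy inequality
\begin{equation}\label{eq CM}
\|a+b\|^p+\|a-b\|^p\leq 2\|a\|^p+2\|b\|^p
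\end{equation}
holds for $p\leq2$, and is reversed for $p\geq2$ \cite{McC,FK}. Y. Raynaud and Q. Xu proved that, for every $p\in(0,\infty)\setminus\{2\}$,
\begin{equation}\label{eq RX}
\hbox{equality holds in \eqref{eq CM}}\iff a\perp b
\end{equation}
\cite[Theorem A.1]{RX}. Thus, for $p\neq2$, linear isometries between subspaces of non-commutative $L_p$-spaces preserve orthogonality.\smallskip

With an isometry $\Delta:S(X)\to Y$ we always associate the maps
$$\Delta_o(x)=\frac{\Delta(x)-\Delta(-x)}2,\quad \Delta_e(x)=\frac{\Delta(x)+\Delta(-x)}2,\quad F(tx)=t\Delta_o(x),$$
where $x\in S(X)$ and $t\geq0$. The map $F:X\to Y$ is continuous and $\RR$-homogeneous, and $\|F(x)\|=\|x\|$.

For a unit vector $\xi\in\CC^2$ and $\lambda$ in the unit circle $\TT$, let $r(\xi,\lambda)=1+(\lambda-1)\xi\xi^*\in U(2)$. The matrices $r(\xi,-1)$ are the \emph{reflections}. Every element of $SU(2)$ is a product of two reflections. By a \emph{mixed difference} of a function $f$ of a $2\times2$ matrix we mean
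\begin{equation}\label{eq D}
Df(z)=f(z)-f(zr)-f(zr')+f(zrr'),\qquad r=r(\xi,\lambda),\ r'=r(\xi',\mu),
\end{equation}
where $\{\xi,\xi'\}$ is an orthonormal basis and $\lambda,\mu\in\TT$.

\begin{lemma}\label{l U2}
Let $g:U(2)\to Y$ be continuous and odd. If all mixed differences of $g$ vanish, then $g$ is the restriction of a linear map on $M_2$.
\end{lemma}

\begin{proof}
The group $SU(2)$ is the unit sphere of the four-dimensional Euclidean space $(\HH,|\cdot|)$ of quaternions, and $M_2=\HH\oplus i\HH$. For $v\in SU(2)$ and $t\in\RR$, the matrices $a=e^{-it}v\,r(\xi,e^{2it})$ and $b=e^{-it}v\,r(\xi',e^{2it})$ lie in $SU(2)$. They satisfy $a+b=2(\cos t)v$, and the hypothesis gives
\begin{equation}\label{eq ab}
g(a)+g(b)=g(e^{it}v)+g(e^{-it}v).
\end{equation}
Every pair $a,b\in SU(2)$ with $a+b\neq0$ has this form, with $v=(a+b)/|a+b|$ and $t=\arccos(|a+b|/2)$. Indeed, $v^*a$ and $v^*b$ are then mutually adjoint, with eigenvalues $e^{\pm it}$. Since $g$ is odd, it follows that
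$$G(a-b):=g(a)-g(b)\qquad(a,b\in SU(2))$$
is a well-defined odd function on the ball of radius $2$ in $\HH$. It is continuous by compactness.

Let $x,y\in\HH$ be perpendicular, with $|x|^2+|y|^2\leq4$. Choose $m$ perpendicular to both so that the points $m+(\pm x\pm y)/2$ have length one. Three of these points show that $G(x+y)=G(x)+G(y)$. We now use a device from \cite{GS}. Given $|x|=1$ and $s,t\geq0$ with $s+t\leq2$, take $y$ perpendicular to $x$ with $|y|^2=st$. Then $sx+y$ and $tx-y$ are perpendicular, so
$$G((s+t)x)=G(sx+y)+G(tx-y)=G(sx)+G(tx).$$
By continuity, $G(tx)=tG(x)$ for $|t|\leq2$. Expanding in an orthonormal basis, we see that $G$ is the restriction of a linear map. Hence so is $g|_{SU(2)}$, because $2g(a)=G(2a)$.

The same applies to $g(e^{i\theta}\,\cdot)$, so there are linear maps $L_\theta:\HH\to Y$ with $g(e^{i\theta}v)=L_\theta(v)$ for $v\in SU(2)$. Identity \eqref{eq ab} for $g(e^{i\theta}\,\cdot)$ reads $L_{\theta+t}+L_{\theta-t}=2(\cos t)L_\theta$. Therefore
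$$L_\theta+L_{-\theta}=2(\cos\theta)L_0,\qquad L_\theta-L_{-\theta}=L_\theta+L_{\pi-\theta}=2(\sin\theta)L_{\pi/2}.$$
Thus $g$ is the restriction of $x+iy\mapsto L_0(x)+L_{\pi/2}(y)$, where $x,y\in\HH$.
\end{proof}

A map $f$ is \emph{orthogonally additive} if $f(x+y)=f(x)+f(y)$ whenever $x\perp y$. A \emph{$2\times2$ corner} of $C_p(H)$ is a subspace $qC_p(H)q'$, where $q$ and $q'$ are projections of rank two. If $\dim H\geq2$, any two rank-one operators lie in a common $2\times 2$ corner.

\begin{lemma}\label{l OA}
For $n\geq2$, every continuous, $\RR$-homogeneous, orthogonally additive map $f:M_n\to Y$ is linear.
\end{lemma}

\begin{proof}
Let $n=2$. For $u\in U(2)$ we have $f(urr')=f(\lambda u\xi\xi^*)+f(\mu u\xi'\xi'^*)$, so the mixed differences of $f$ vanish on $U(2)$. By Lemma \ref{l U2}, $f$ agrees on $U(2)$ with a linear map $L$. If $e\perp e'$ are rank-one partial isometries, then $2f(e)=f(e+e')+f(e-e')=2L(e)$. The singular value decomposition gives $f=L$.

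For general $n$, it follows that $f$ is linear on every $2\times2$ corner. Hence $f(\xi\eta^*)$ is additive in each of $\xi$ and $\eta$. So $f$ agrees on rank-one matrices with the linear map $x\mapsto\sum_{i,j}f(x_{ij}e_{ij})$, and the singular value decomposition finishes the proof again.
\end{proof}

We can already settle the case $p>1$. The orthogonal additivity argument below, and the use of an auxiliary orthogonal element, are those of \cite[Section 3]{HZ2}. We include them to make clear that surjectivity is not needed.

\begin{proposition}\label{p large}
Let $p\in(1,\infty)\setminus\{2\}$ and $M\neq\CC$. Then every isometry $\Delta:S(X)\to S(Y)$ is linear.
\end{proposition}

\begin{proof}
Since $\|\Delta(x)-\Delta(-x)\|=2$ and $Y$ is strictly convex, $\Delta$ is odd. Thus $F$ extends $\Delta$, and it preserves orthogonality by \eqref{eq RX}.

Let $x\perp y$ in $S(X)$ and $\alpha,\beta>0$ with $\alpha^p+\beta^p=1$. Write $\Delta(\alpha x\pm\beta y)=a\pm b$. As $\Delta$ is an odd isometry, $\|a\|=\alpha$, $\|b\|=\beta$, and
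$$\|a+\varepsilon\Delta(x)\pm b\|^p=|\alpha+\varepsilon|^p+\beta^p\qquad(\varepsilon=\pm1).$$
The Clarkson--McCarthy inequalities give $\|a-\Delta(x)\|\leq1-\alpha$ if $p>2$, and $\|a+\Delta(x)\|\geq1+\alpha$ if $p<2$. In both cases $a=\alpha\Delta(x)$ by strict convexity. Symmetrically, $b=\beta\Delta(y)$. So $F$ is orthogonally additive.

Fix $y\in S(X)$, and let $x,x'\perp y$ have norm at most one. Choose $t,t'\geq0$ with $x+ty,\,x'+t'y\in S(X)$. Comparing the distance between these points with the distance between their images gives
$$\|F(x)-F(x')\|^p+|t-t'|^p=\|x-x'\|^p+|t-t'|^p.$$
Hence $F$ is an isometry on the subspace $\{y\}^\perp$. An isometry from a normed space into a strictly convex space is affine \cite{Baker}, so $F$ is linear on $\{y\}^\perp$.

If $M$ is infinite-dimensional, it contains an orthogonal sequence of non-zero projections $q_n$. Then $F$ is linear on each $(1-q_n)X(1-q_n)$, and hence on $X$ by \eqref{eq approx}. If $M$ has a central projection $q\neq0,1$, then $F$ is linear on $qX$ and $(1-q)X$, and hence on $X$ by orthogonal additivity. In the remaining case $M=M_n$ with $n\geq2$, and Lemma \ref{l OA} applies.
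\end{proof}

We turn to $p\leq1$. A \emph{rectangle} is a quadruple $z,\ z+x,\ z+x+y,\ z+y$ in $X$ with $x\perp y$.

\begin{lemma}\label{l rect}
Let $0<p\leq1$ and $a,b,w\in Y$.
\begin{enumerate}[$(a)$]
\item If $p<1$ and $\|a+b\|^p=\|a\|^p+\|b\|^p$, then $a\perp b$.
\item Every isometry $f$ from a rectangle into $Y$ satisfies
\begin{equation}\label{eq rect}
f(z)+f(z+x+y)=f(z+x)+f(z+y).
\end{equation}
\item If $a\perp b$, $\|w\pm a\|=\|a\|$ and $\|w\pm b\|=\|b\|$, then $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $a=u|a|$ and $b=v|b|$ be the polar decompositions, and put $\sigma=\|a\|^p+\|b\|^p$. In $L_{2p}(M_2(N))$ consider
$$R=\begin{pmatrix}u|a|^{1/2}&v|b|^{1/2}\\0&0\end{pmatrix},\qquad C=\begin{pmatrix}|a|^{1/2}&0\\|b|^{1/2}&0\end{pmatrix}.$$
Then $\|R\|_{2p}^{2p}=\big\||a^*|+|b^*|\big\|^p\leq\sigma$ and $\|C\|_{2p}^{2p}=\big\||a|+|b|\big\|^p\leq\sigma$. H\"older's inequality gives $\sigma=\|RC\|^p\leq\|R\|_{2p}^p\|C\|_{2p}^p$, so both bounds are equalities. Changing the sign of one entry of $R$ or $C$ does not change its norm. By \eqref{eq RX} for the exponent $2p\neq2$, the two one-entry matrices which add up to $C$ are orthogonal, and likewise for $R$. That is, $|a|^{1/2}|b|^{1/2}=0$ and $|a|^{1/2}u^*v|b|^{1/2}=0$. Hence $a\perp b$.\smallskip

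$(b)$ Let $s_1,\dots,s_4$ be the consecutive side vectors of the image, with indices modulo $4$. Then $\sum_j s_j=0$ and $\|s_j+s_{j+1}\|^p=\|s_j\|^p+\|s_{j+1}\|^p$. We claim that $s_j\perp s_{j+1}$. For $p<1$ this is $(a)$. For $p=1$, take a real functional $\psi$ of norm one which norms $s_2+s_3=-s_4-s_1$. It norms both $s_2$ and $-s_1$, so $\|s_2-s_1\|=\|s_1\|+\|s_2\|$. Thus $s_1\perp s_2$ by \eqref{eq RX}, and the other pairs are treated alike. Consequently $s_1+s_3$ is orthogonal to $s_2+s_4=-(s_1+s_3)$. So $s_1+s_3=0$, which is \eqref{eq rect}.\smallskip

$(c)$ We claim that $w+\varepsilon a\perp w+\varepsilon'b$ for all signs $\varepsilon,\varepsilon'$. For $p<1$, apply $(a)$ to the difference of these elements. For $p=1$, let $\psi$ be a real norm-one functional norming $a+\tau b$, where $\tau=\pm1$. Then $\psi(a)=\|a\|\geq\psi(a\pm w)$, so $\psi(w)=0$. Hence $\|(a+\varepsilon w)+\tau(b+\varepsilon'w)\|=\|a\|+\|b\|$ for both values of $\tau$, and \eqref{eq RX} proves the claim. Adding the four identities $(w+\varepsilon a)^*(w+\varepsilon'b)=0$ gives $w^*w=0$.
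\end{proof}

\begin{remark}\label{r even}
Let $p\leq1$, and let $\Delta:S(X)\to Y$ be an isometry for which $F$ is linear. Suppose that
$$w=\Delta_e(z_1)-\Delta_e(z_1')=\Delta_e(z_2)-\Delta_e(z_2')\quad\hbox{and}\quad z_1-z_1'\perp z_2-z_2'.$$
Then $w=0$. Indeed, $w\pm F(z_j-z_j')=\Delta(\pm z_j)-\Delta(\pm z_j')$ has the same norm as $F(z_j-z_j')$. Since $F$ preserves orthogonality, Lemma \ref{l rect}$(c)$ applies.
\end{remark}

The central step is the case of $2\times2$ matrices. Here the image of $\Delta$ is not required to lie in a sphere.

\begin{theorem}\label{t 2dim}
For $0<p\leq1$, every isometry $\Delta:S(C_p^2)\to Y$ is affine.
\end{theorem}

\begin{proof}
We must show that $F$ is linear and $\Delta_e$ is constant. The negative of a rectangle is a rectangle, so both $f=\Delta_o$ and $f=\Delta_e$ satisfy \eqref{eq rect} on all rectangles contained in the sphere.

For $\beta\in I=(0,2^{-1/p})$ put $\alpha=(1-\beta^p)^{1/p}>\beta$, and let $\mathcal O_\beta$ be the set of matrices with singular values $\alpha$ and $\beta$. Elements of these sets will be called \emph{regular}. They are dense in $S(C_p^2)$.\smallskip

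\emph{Step 1: for regular $z$, $u\in U(2)$ and $f\in\{\Delta_o,\Delta_e\}$, all mixed differences satisfy}
\begin{equation}\label{eq left}
Df(uz)=Df(z).
\end{equation}
We keep the notation of \eqref{eq D}. Suppose $g\in U(2)$ fixes $z\xi$. Put $x=zr-z=(\lambda-1)z\xi\xi^*$ and $y=gz-z$. Since $y\xi=0$ and $(z\xi)^*y=0$, we have $x\perp y$. Moreover $gzr=z+x+y$. Therefore
\begin{equation}\label{eq key}
f(gz)-f(gzr)=f(z)-f(zr)\qquad\hbox{whenever }gz\xi=z\xi.
\end{equation}
Let $\Gamma$ be the closed subgroup of all $g\in U(2)$ such that $Df(ugz)=Df(uz)$ for every $u\in U(2)$. If $g$ fixes $z\xi$, then $ugu^*$ fixes $uz\xi=uzr'\xi$. Applying \eqref{eq key} at $uz$ and at $uzr'$ shows that $g\in\Gamma$. By symmetry, $\Gamma$ also contains every unitary fixing $z\xi'$.

If $\xi$ is not an eigenvector of $z^*z$, then $z\xi$ and $z\xi'$ are linearly independent and not perpendicular. The Lie algebra of $\Gamma$ then contains $iq$ and $iq'$ for two non-commuting rank-one projections $q,q'$. Their iterated commutators span $\mathfrak{su}(2)$, and $iq$ has non-zero trace, so $\Gamma=U(2)$. This proves \eqref{eq left} for a dense set of bases $\{\xi,\xi'\}$, and hence for all of them.\smallskip

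\emph{Step 2: $\Delta_o$ agrees on $\mathcal O_\beta$ with a linear map $L^\beta$.} Taking $u=-1$ in \eqref{eq left} gives $D\Delta_o(z)=0$ for all regular $z$. Apply Lemma \ref{l U2} to $v\mapsto\Delta_o(zv)$. Since $z$ is invertible, there is a unique linear map $L_z:M_2\to Y$ which agrees with $\Delta_o$ on $zU(2)$. Clearly $L_{zv}=L_z$ for $v\in U(2)$.

If $g\in U(2)$ fixes $\zeta=z\xi$, then \eqref{eq key} with $\lambda=-1$ says that $L_{gz}(\zeta\xi^*)=L_z(\zeta\xi^*)$. Replacing $(z,\xi)$ with $(zv,v^*\xi)$ and rescaling, we get
$$L_{gz}(\zeta\eta^*)=L_z(\zeta\eta^*)\qquad\hbox{for all }\zeta,\eta\in\CC^2\hbox{ with }g\zeta=\zeta.$$
For a reflection $s$ we have $L_{sz}=L_{-sz}$, and the vectors fixed by $s$ or by $-s$ span $\CC^2$. Hence $L_{sz}=L_z$. Reflections and scalars generate $U(2)$, so $L_{uzv}=L_z$ for all unitaries $u,v$.\smallskip

\emph{Step 3: $L^\beta$ does not depend on $\beta$.} Put $\nu=\alpha^2+\beta^2$ and $\delta=\alpha\beta$. A matrix $z$ lies in $\mathcal O_\beta$ exactly when $\operatorname{tr}(z^*z)=\nu$ and $|\det z|=\delta$. On $I$ we have
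$$\frac{d\nu}{d\beta}=2\beta^{p-1}(\beta^{2-p}-\alpha^{2-p})<0,\qquad \frac{d\delta}{d\beta}=\alpha^{1-p}(\alpha^p-\beta^p)>0.$$
Let $\beta_1<\beta_2$ lie in a fixed compact subinterval of $I$, with corresponding values $\alpha_j,\nu_j,\delta_j$. Put $t=(\nu_1-\nu_2)^{1/2}$ and $\rho=\alpha_2-\beta_2$. Then $t\rho$ is comparable to $(\beta_2-\beta_1)^{1/2}$, while $\delta_2-\delta_1=O(\beta_2-\beta_1)$. So, if $\beta_2-\beta_1$ is small enough,
$$0<\delta_2-\delta_1<t\rho<\delta_1+\delta_2.$$
There is then a non-degenerate triangle with sides $\delta_1,\delta_2,t\rho$. In other words, there is $\lambda\in\CC\setminus\RR$ with $|\lambda|=\rho$ and $|t\lambda-\delta_2|=\delta_1$. Set
\begin{equation}\label{eq link}
z=\begin{pmatrix}\lambda&\sqrt{\delta_2}\\ \sqrt{\delta_2}&0\end{pmatrix},\qquad x=(\overline\lambda-\lambda)e_{11},\qquad y=te_{22}.
\end{equation}
Then $z,\,z+x\in\mathcal O_{\beta_2}$ and $z+y,\,z+x+y\in\mathcal O_{\beta_1}$. Multiply this rectangle on the left and right by unitaries $u$ and $v$. Identity \eqref{eq rect} gives $L^{\beta_1}(uxv)=L^{\beta_2}(uxv)$, and the matrices $uxv$ span $M_2$ over $\RR$. Thus $L^\beta$ is locally constant on $I$, and hence constant. By density, $F$ is linear.\smallskip

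\emph{Step 4: $\Delta_e$ is constant.} Let $z$ be regular and $s=r(\xi,-1)$. For $\lambda=\mu=-1$ we have $r=s$ and $r'=-s$, so $D\Delta_e(z)=2(\Delta_e(z)-\Delta_e(zs))$. By \eqref{eq left},
$$\Delta_e(z)-\Delta_e(zs)=\Delta_e(uz)-\Delta_e(-uzs)\qquad(u\in U(2)).$$
Choose $u$ so that $uz\xi'$ is perpendicular to $z\xi$. Then $z-zs=2z\xi\xi^*$ is orthogonal to $uz+uzs=2uz\xi'\xi'^*$, and Remark \ref{r even} yields $\Delta_e(zs)=\Delta_e(z)$. Applying this to the isometry $z\mapsto\Delta(z^*)$, we also get $\Delta_e(sz)=\Delta_e(z)$.

So $\Delta_e$ is invariant under left and right multiplication by $SU(2)$. On $\mathcal O_\beta$ it therefore has the form $\Delta_e(z)=\phi(\det z/|\det z|)$, with $\phi:\TT\to Y$ continuous. Rectangles of diagonal matrices give $\phi(\lambda\mu)+\phi(1)=\phi(\lambda)+\phi(\mu)$. Thus $\phi-\phi(1)$ is a homomorphism into a vector space. It vanishes at the roots of unity, and hence everywhere. So $\Delta_e$ takes a single value $c_\beta$ on $\mathcal O_\beta$.

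Finally, \eqref{eq link} provides a pair in $\mathcal O_{\beta_1}\times\mathcal O_{\beta_2}$ with difference $te_{22}$. Exchanging the two rows and the two columns gives another such pair with difference $te_{11}$. By Remark \ref{r even}, $c_{\beta_1}=c_{\beta_2}$. Hence $c_\beta$ is constant on $I$, and $\Delta_e$ is constant by density.
\end{proof}

A \emph{copy} of a space will mean a complex subspace of $X$ identified with that space by a complex linear isometry. Theorem \ref{t 2dim} applies to spheres of any centre and radius in a translate of a copy of $C_p^2$.

\begin{lemma}\label{l chord}
Let $0<p\leq1$ and let $\Delta:S(X)\to Y$ be an isometry. Let $v$ be a rank-one element of a copy $E$ of $C_p^2$. If $y\in X$, $y\perp v$ and $\|y+v\|=1$, then
$$\Delta(y+v)-\Delta(y-v)=2F(v).$$
\end{lemma}

\begin{proof}
Choose $y'\in E$ with $y'\perp v$ and $\|y'\|=\|y\|$. The points $y\pm v$ and $y'\pm v$ form a rectangle in $S(X)$. So the left-hand side equals $\Delta(y'+v)-\Delta(y'-v)$, which is $2F(v)$ by Theorem \ref{t 2dim}.
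\end{proof}

\begin{proposition}\label{p fd}
Let $0<p\leq1$, and let $X$ be the $\ell_p$-sum of $C_p^{n_1},\dots,C_p^{n_k}$, where all $n_j\geq2$. Then every isometry $\Delta:S(X)\to Y$ is affine.
\end{proposition}

\begin{proof}
Write $z\in S(X)$ in any way as a sum of mutually orthogonal rank-one elements $v_l$. Changing their signs one at a time and using Lemma \ref{l chord}, we obtain $\Delta(z)-\Delta(-z)=2\sum_lF(v_l)$. Thus $F$ is orthogonally additive. By Lemma \ref{l OA} it is linear on each summand, and hence on $X$.

Let $E$ be a $2\times2$ corner of a summand, and let $y\perp E$ with $\|y\|<1$. By Theorem \ref{t 2dim}, the map $x\mapsto\Delta(y+x)$ is affine on the sphere $\{x\in E:\|y+x\|=1\}$. Its linear part is $F|_E$ by Lemma \ref{l chord}. Hence $\Delta_e(y+x)=\Delta(y+x)-F(y)-F(x)$ is constant on this sphere.

Let $z=(z_1,\dots,z_k)\in S(X)$. By the last paragraph, we can merge two terms of a singular value decomposition of $z_j$ into one rank-one term without changing $\|z_j\|$ or $\Delta_e(z)$. Once $z_j$ has rank one, we can replace it with $\|z_j\|e_{11}$ in the same way. So $\Delta_e(z)$ depends only on the numbers $\|z_j\|$. Given $z,z'\in S(X)$, apply Remark \ref{r even} to the two pairs
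$$(\|z_j\|e_{ll})_{j},\quad(\|z_j'\|e_{ll})_{j}\qquad(l=1,2).$$
It gives $\Delta_e(z)=\Delta_e(z')$.
\end{proof}

A copy of one of the spaces in Proposition \ref{p fd} will be called a \emph{matricial subspace}. The sum of two orthogonal matricial subspaces is matricial.

\begin{lemma}\label{l dense}
If $M$ has no non-zero abelian direct summand, then the union of the matricial subspaces is dense in $L_p(M)$.
\end{lemma}

\begin{proof}
By the type decomposition \cite[Chapter V]{Tak}, it suffices to consider three cases.

If $M$ is finite of type I, then $L_p(M)$ is an $\ell_p$-sum of spaces $L_p(\Omega_n;C_p^n)$ with $n\geq2$. We approximate by simple functions in finitely many summands.

If $M$ is of type II$_1$, we use a faithful normal semifinite trace. An element $x=u|x|$ can be approximated by finite sums $u\sum_jt_jq_j$. Here the $q_j$ are mutually orthogonal non-zero projections of finite trace under the support of $|x|$. Each $q_j$ can be halved, so it is the unit of a $*$-subalgebra $B_j\cong M_2$. The subspace $u\sum_jB_j$ is matricial.

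If $M$ is properly infinite, choose an orthogonal sequence of projections $q_n$ equivalent to $1$. By \eqref{eq approx} we may assume that $0\neq x=exe$, where $e=1-q_n$ for some $n$. Put $v_1=e$, and choose $v_2\in M$ with $v_2^*v_2=e$ and $v_2v_2^*\leq q_n$. For $\xi\in\CC^2$ let $v_\xi=\xi_1v_1+\xi_2v_2$, so that $v_\eta^*v_\xi=(\eta^*\xi)e$. The complex linear map $e_{ij}\mapsto v_ixv_j^*/\|x\|$ sends $\xi\eta^*$ to $v_\xi xv_\eta^*/\|x\|$. It thus preserves the norms and the orthogonality of rank-one matrices, so it is an isometry on $C_p^2$. Its range contains $x$.
\end{proof}

\begin{theorem}\label{t small}
Let $0<p\leq1$, and suppose that $M$ has no non-zero abelian direct summand. Then every isometry $\Delta:S(X)\to Y$ is affine. If $\Delta$ takes values in $S(Y)$, then it is linear.
\end{theorem}

\begin{proof}
For the first statement we may assume, by Proposition \ref{p fd}, that $M$ is infinite-dimensional. There is then an orthogonal sequence of non-zero projections $q_n$ such that neither $q_nMq_n$ nor $(1-q_n)M(1-q_n)$ has an abelian summand. If the centre of $M$ is infinite-dimensional, we take central projections. Otherwise $M$ is a finite sum of factors, one of them infinite-dimensional. We take an orthogonal sequence of non-zero projections in that factor and add them in pairs.

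Put $X_n=(1-q_n)X(1-q_n)$. Fix a matricial subspace $E\subseteq q_nXq_n$ and $y\in S(E)$. Let $x$ lie in the unit ball of a matricial subspace $W\subseteq X_n$, and let $t=(1-\|x\|^p)^{1/p}$. Proposition \ref{p fd}, applied to $W+E$, gives
$$\Delta(x+ty)=\Delta_e(y)+F(x)+tF(y),\qquad F(x)\perp F(y).$$
In particular $\Delta_e(x)=\Delta_e(y)$ if $\|x\|=1$. For a second such pair $(x',t')$, possibly with a different $W$, we obtain
$$\|F(x)-F(x')\|^p+|t-t'|^p=\|x-x'\|^p+|t-t'|^p.$$
By Lemma \ref{l dense} and homogeneity, $F$ is an isometry on $X_n$, and $\Delta_e$ is constant on $S(X_n)$. By \eqref{eq approx}, $F$ is an isometry on $X$, and $\Delta_e$ is a constant $c$ on $S(X)$.

To prove that $F$ is additive, let $z\in X$ and let $x\neq0$ belong to a matricial subspace $W$. For $s>0$ put $m=z+isx$ and $v=\sqrt{1+s^2}\,x$. By Proposition \ref{p fd}, $F(m+\cdot)$ is affine on the sphere of radius $\|v\|$ in $W$. Let $L$ be its linear part. This sphere contains $\pm v$ and $(\pm1-is)x$, so
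$$F(z+x)-F(z-x)=2L(x)=\frac{F(m+v)-F(m-v)}{\sqrt{1+s^2}}.$$
Since $F$ is linear on $W$, we also have
$$2F(x)=\frac{F(isx+v)-F(isx-v)}{\sqrt{1+s^2}}.$$
Now $\|F(m\pm v)-F(isx\pm v)\|=\|z\|$, and therefore
$$\|F(z+x)-F(z-x)-2F(x)\|^p\leq2\|z\|^p(1+s^2)^{-p/2}.$$
Letting $s\to\infty$ and using Lemma \ref{l dense}, we get $F(z+x)-F(z-x)=F(2x)$ for all $x,z\in X$. Hence $F$ is linear and $\Delta=c+F$ is affine.

If $\Delta$ takes values in $S(Y)$, then $\|c\pm F(x)\|=1$ for all $x\in S(X)$. Taking two orthogonal elements of $S(X)$, we conclude from Lemma \ref{l rect}$(c)$ that $c=0$.
\end{proof}

\begin{corollary}\label{c MU}
For $p$ and $M$ as in Theorem \ref{t small}, every isometry $G:L_p(M)\to L_p(N)$ is affine.
\end{corollary}

\begin{proof}
For $z\in X$ and $t>0$, the map $x\mapsto t^{-1}(G(z+tx)-G(z))$ is an isometry from $S(X)$ into $S(Y)$, so it is odd. Thus the continuous map $G$ preserves midpoints.
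\end{proof}

For surjective isometries, abelian summands cause no harm. This is known for $p\geq1$ \cite{Mori,HZ2}. For $p<1$, commutative spaces are studied in \cite{Tan11} and Schatten classes in \cite{HZ1}.

\begin{theorem}\label{t onto}
Let $0<p<1$, and let $M$ and $N$ be arbitrary. Then every surjective isometry $\Delta:S(X)\to S(Y)$ extends to a surjective linear isometry from $X$ onto $Y$.
\end{theorem}

\begin{proof}
By Lemma \ref{l rect}$(a)$, both $\Delta$ and $\Delta^{-1}$ preserve orthogonality. Write $M=M^{(0)}\oplus M^{(1)}$, where $M^{(1)}$ is the largest abelian summand, and correspondingly $X=X_0\oplus_pX_1$. Decompose $N$ and $Y$ in the same way. By Theorem \ref{t small}, $F$ is linear on $X_0$ and agrees with $\Delta$ on $S(X_0)$.

We claim that $F(X_0)\subseteq Y_0$. By Lemma \ref{l dense} it suffices to consider a copy $E\subseteq X_0$ of $C_p^2$. Regard $Y_1$ as a space of functions, and evaluate the $Y_1$-component of $F|_E$ at a point. For almost every point this gives a linear map $\varphi:M_2\to\CC$ with $\varphi(x)\varphi(y)=0$ whenever $x\perp y$; it is enough to check a countable dense set of such pairs. For a unitary $u$ and a reflection $s$ we have $u+us\perp u-us$, so $\varphi(us)=\pm\varphi(u)$. The set of reflections is connected and stable under $s\mapsto-s$. Hence $\varphi(u)=0$ for all $u$, so $\varphi=0$, as claimed.

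The same holds for $\Delta^{-1}$, so $\Delta(S(X_0))=S(Y_0)$. Passing to orthogonal complements gives $\Delta(S(X_1))=S(Y_1)$. The subspaces $qX$, with $q$ a projection in $M^{(1)}$, are exactly the orthogonal complements in $X_1$ of subsets of $X_1$. So $\Delta$ induces an isomorphism between the Boolean algebras of projections of $M^{(1)}$ and $N^{(1)}$, and hence a $*$-isomorphism between these algebras. We may therefore assume that $X_1=Y_1=L_p(\mu)$, and that $\Delta(S(qX))=S(qY)$ for all projections $q\in L_\infty(\mu)$.

Put $\Delta(0)=0$. We next show that, for every such $q$,
\begin{equation}\label{eq local}
\|q\Delta(x)-q\Delta(x')\|=\|qx-qx'\|\qquad(x,x'\in S(X)\cup\{0\}).
\end{equation}
Suppose first that $qX$ is infinite-dimensional. On $S(qX)$, the function $u\mapsto\|x-u\|^p-\|x'-u\|^p$ differs by a constant from $h(u)=\|qx-u\|^p-\|qx'-u\|^p$, and $|h|\leq\|qx-qx'\|^p$. Take mutually orthogonal non-zero projections $q_n\leq q$, and unit vectors $u_n=(q-q_n)x'+w_n$ with $w_n\in q_nX$. Then $h(u_n)\to\|qx-qx'\|^p$. Exchanging $x$ and $x'$, we see that the oscillation of our function is $2\|qx-qx'\|^p$. This oscillation is preserved by $\Delta$, which proves \eqref{eq local}.

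If $qX\cong\CC$, then $\Delta$ acts on the circle $S(qX)$ as an orthogonal transformation $O$. For $x\in S(X)$, the function $u\mapsto\|x-u\|^p$ on this circle determines $qx$. Indeed, its minimum $(1-\|qx\|)^p+1-\|qx\|^p$ is strictly decreasing in $\|qx\|$, and if $qx\neq0$ it is attained only at $qx/\|qx\|$. Thus $q\Delta(x)=O(qx)$. Adding over atoms, we obtain \eqref{eq local} whenever $qX$ is finite-dimensional.

Denote components in $L_p(\mu)$ by the subscript $1$. By \eqref{eq local}, $|\Delta(x)_1-\Delta(x')_1|=|x_1-x_1'|$ almost everywhere, for all $x,x'\in S(X)\cup\{0\}$. By polarization in $\CC=\RR^2$, every linear relation among finitely many elements $x\in S(X)$ also holds among the functions $\Delta(x)_1$. So there is a linear map $T_1:X\to Y_1$ with $\Delta(x)_1=T_1(x)$ on $S(X)$ and $\|T_1(x)\|=\|x_1\|$.

Finally, fix $y\in X_1$ with $\|y\|<1$, and put $\rho=(1-\|y\|^p)^{1/p}$. The map $v\mapsto\Delta(y+v)-T_1(y)$ is an isometry from $\rho S(X_0)$ into $\rho S(Y_0)$. It is linear by Theorem \ref{t small}, and it coincides with $F$ by Lemmas \ref{l chord} and \ref{l dense}. Hence $\Delta$ is the restriction of the linear map $x_0+x_1\mapsto F(x_0)+T_1(x_1)$. This map takes $S(X)$ onto $S(Y)$, so it is a surjective isometry.
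\end{proof}

The next two propositions show that the hypotheses on $M$ in Theorem \ref{t small} and Proposition \ref{p large} are needed. The first rests on the classical representation of metrics by cuts (cf. \cite{DL}).

\begin{proposition}\label{p abelian}
Let $0<p\leq1$, and suppose that $M$ has a non-zero abelian direct summand. Then, for some $N$, there is a non-linear isometry from $S(L_p(M))$ into $S(L_p(N))$.
\end{proposition}

\begin{proof}
For $p=1$, let $\mathcal D$ be the set of half-planes in $\CC$, with its motion-invariant measure $\vartheta$. For $p<1$, let $\mathcal D$ be the set of discs, with $d\vartheta=\rho^{p-3}\,dc\,d\rho$, where $c\in\CC$ is the centre and $\rho>0$ the radius. The members of $\mathcal D$ containing exactly one of two distinct points $\lambda,\lambda'$ form a set of finite positive measure. For discs this holds because the admissible centres have area $O(\min\{\rho^2,\rho\})$. By invariance and scaling, we can normalize $\vartheta$ so that this measure is $|\lambda-\lambda'|^p$.

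Write $M=L_\infty(\mu)\oplus\widetilde M$, with $\mu$ a non-zero finite measure. Define
$$\Phi(f)(\omega,B)=|\chi_B(f(\omega))-\chi_B(0)|\qquad(f\in L_p(\mu),\ B\in\mathcal D).$$
By Tonelli's theorem, $\Phi:L_p(\mu)\to L_p(\mu\times\vartheta)$ is an isometry. It fixes $0$ and its values are non-negative functions. Hence $\Phi\oplus\mathrm{id}$ restricts to an isometry between unit spheres which is not odd.
\end{proof}

\begin{proposition}\label{p circle}
If $p>1$ is not an even integer, then there is a non-linear isometry from $\TT=S(\CC)$ into $S(L_p[0,1])$.
\end{proposition}

\begin{proof}
Let $m$ be the multiple of Lebesgue measure on $[0,2\pi]$ for which $d\sigma=|\sin s|^p\,dm(s)$ is a probability measure. For odd $k\geq1$, the function $U_k(t)=\sin kt/\sin t$ is a sum of $k$ exponentials, so $|U_k|\leq k$. Put $g_{k,\varepsilon}(s)=\cos s+\varepsilon\cos ks$, where $|\varepsilon|k^2\leq1/2$. Then
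\begin{equation}\label{eq chordal}
\int|g_{k,\varepsilon}(s+t)-g_{k,\varepsilon}(s-t)|^p\,dm(s)=|2\sin t|^p\,\Psi_{k,\varepsilon}(t),
\end{equation}
where
$$\Psi_{k,\varepsilon}(t)=\int\big(1+\varepsilon U_k(s)U_k(t)\big)^pd\sigma(s)=\sum_{j\geq0}\binom pj\varepsilon^j\Big(\int U_k^j\,d\sigma\Big)U_k(t)^j.$$
We shall find a convex combination of such functions, with $k\geq 3$ and $\varepsilon\neq0$, which is constant.

Let $c_k=\int U_k\,d\sigma$, so that $c_1=1$. Integrating the derivative of $\sin^ps\,\sin((k+1)s)$ over $[0,\pi]$ gives
$$(k+1+p)\,c_{k+2}=(k+1-p)\,c_k.$$
Since $p$ is not an even integer, no $c_k$ vanishes. Also $c_{k+2}/c_k=1-2p/k+O(k^{-2})$. Hence $\kappa k^{-p}\leq|c_k|\leq1$ for some $\kappa>0$.

Put $d=2p+4$. Let $A$ be the Banach space of real functions $f=\sum_{k\ \mathrm{odd}}f_kU_k$, taken modulo constants, with finite norm $\|f\|_A=\sum_{k\geq3}|f_k|k^d$. The $f_k$ are the sine coefficients of $f(t)\sin t$. The function $U_k^{j-1}(t)\sin kt$ is a sine polynomial with odd frequencies at most $jk$, and the moduli of its coefficients add up to at most $k^{j-1}$. So $\|U_k^j\|_A\leq k^j(jk)^d$, and consequently
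$$\|\Psi_{k,\varepsilon}-p\varepsilon c_kU_k\|_A\leq k^d\sum_{j\geq2}\Big|\binom pj\Big|j^d(|\varepsilon|k^2)^j\leq K\varepsilon^2k^{d+4},$$
where $K$ depends only on $p$. Fix $0<\eta\leq\min\{1/2,\,p/(2K)\}$. For odd $k\geq3$ set
$$\varepsilon_k=\eta c_kk^{-4},\qquad a_k=p\eta c_k^2k^{d-4}\geq p\eta\kappa^2,\qquad\Psi_k^\pm=\Psi_{k,\pm\varepsilon_k}.$$
Then $\|a_k^{-1}\Psi_k^\pm\mp k^{-d}U_k\|_A\leq1/2$.

The vectors $k^{-d}U_k$ form the unit vector basis of $A\cong\ell_1$. So each $f\in A$ is within $\|f\|_A/2$ of a combination of the $a_k^{-1}\Psi_k^\pm$ with non-negative coefficients of sum $\|f\|_A$. We iterate this on the error and recall that $\inf_k a_k>0$. It follows that $f$ is a combination of the $\Psi_k^\pm$ with non-negative summable coefficients.

Applying this to $f=-\Psi_3^+$, we find summable weights $w_k^\pm\geq0$, with $w_3^+>0$, such that $\sum w_k^\pm\Psi_k^\pm=0$ in $A$. Since $2^{-p}\leq\Psi_k^\pm\leq2^p$, this series converges uniformly to a positive constant. We normalize the weights so that the constant is $1$, and define
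$$\gamma(\theta)=\big((w_k^\pm)^{1/p}\,g_{k,\pm\varepsilon_k}(\cdot+\theta)\big)_{k,\pm}\in\ell_p(L_p(m))\cong L_p[0,1].$$
By \eqref{eq chordal}, $\|\gamma(\theta)-\gamma(\theta')\|=|e^{i\theta}-e^{i\theta'}|$. Since $\gamma(\theta+\pi)=-\gamma(\theta)$, we have $\|\gamma(\theta)\|=1$. The isometry $e^{i\theta}\mapsto\gamma(\theta)$ is not linear, because $\gamma$ has a non-zero third harmonic.
\end{proof}

We can now collect our main results.

\begin{theorem}\label{t main}
Let $0<p<\infty$ and let $M$ be a von Neumann algebra. If $M=\CC$, assume that $p\notin\{4,6,8,\dots\}$. The following are equivalent:
\begin{enumerate}[$(a)$]
\item For every von Neumann algebra $N$, every isometry from $S(L_p(M))$ into $S(L_p(N))$ extends to a real linear isometry from $L_p(M)$ into $L_p(N)$.
\item Either $p=2$, or $p>1$ and $M\neq\CC$, or $p\leq1$ and $M$ has no non-zero abelian direct summand.
\end{enumerate}
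\end{theorem}

\begin{proof}
For $p=2$, an isometry between unit spheres preserves real inner products, and hence linear relations. The other cases of $(b)\Rightarrow(a)$ are Proposition \ref{p large} and Theorem \ref{t small}. The converse follows from Propositions \ref{p abelian} and \ref{p circle}.
\end{proof}

\begin{theorem}\label{t Schatten}
Let $0<p<\infty$, let $H$ be a complex Hilbert space with $\dim H\geq2$, and let $N$ be a von Neumann algebra. Then every isometry $\Delta:S(C_p(H))\to S(L_p(N))$ extends to a unique real linear isometry $T:C_p(H)\to L_p(N)$.

If $p\neq2$, then $T=T_1+T_2$, where $T_1$ is complex linear, $T_2$ is conjugate linear, and their ranges are orthogonal. If in addition $N=B(H')$ and $\Delta$ is surjective, then $T_1=0$ or $T_2=0$.
\end{theorem}

\begin{proof}
The extension exists by Theorem \ref{t main} with $M=B(H)$, and it is unique by homogeneity. Let $p\neq2$, and put
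$$T_1(x)=\tfrac12\big(T(x)-iT(ix)\big),\qquad T_2(x)=\tfrac12\big(T(x)+iT(ix)\big).$$
Let $B(x,y)$ stand for either $T_2(x)^*T_1(y)$ or $T_1(y)T_2(x)^*$. Then $B$ is continuous and complex bilinear. It vanishes on orthogonal pairs, because $T$ preserves orthogonality. In a $2\times2$ corner, the matrices
$$x=\begin{pmatrix}1&\mu\\ \lambda&\lambda\mu\end{pmatrix},\qquad y=\begin{pmatrix}\overline{\lambda\mu}&-\overline\lambda\\-\overline\mu&1\end{pmatrix}$$
are orthogonal for all $\lambda,\mu\in\CC$. So $B(x,y)$ is an identically zero polynomial in $\lambda,\mu,\overline\lambda,\overline\mu$. Its sixteen coefficients are the elements $\pm B(e_{ij},e_{kl})$. Hence $B$ vanishes on all pairs of rank-one operators, and so $B=0$. This says that the ranges of $T_1$ and $T_2$ are orthogonal.

If $a$ lies in the range of $T_1$ and $b$ in the range of $T_2$, it follows that $a^*T(x)b^*=0$ for every $x$. When $T$ is onto $C_p(H')$, this forces $a=0$ or $b=0$.
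\end{proof}

The last assertion recovers the main theorems of \cite{FJP} and \cite{HZ1}. Without surjectivity both parts can occur, as the map $x\mapsto2^{-1/p}(x\oplus\overline x)$ shows.

\end{document}
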